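\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\En}{{\cal E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}
\centerline{\bf THE COST OF QUANTIZING GAUGE THEORIES}
\centerline{\bf WITH GLOBAL ANOMALIES}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\bigskip
In a theory with Witten's anomaly, the fermions can be quantized over the
gauge orbits of magnetic energy below $E$, provided that their Fock space is
taken with a suitable multiplicity. We find how the least multiplicity $N$
grows. For gauge fields in a convex box of volume $V$, $N=1$ at small $E$,
while $\log_2N\sim\sigma V^{1/4}E^{3/4}$ at large $E$, as for the entropy of
black body radiation. The constant depends only on the gauge group, and
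$0.022<\sigma<0.82$ for $SU(2)$. On every closed three-manifold the same growth
holds between two universal constants.
\bigskip\bigskip

A gauge theory of chiral fermions can be anomalous in two ways. A local
anomaly spoils the conservation of the gauge current \cite{abj}. In the
Hamiltonian formalism it appears as a Schwinger term in the algebra of the
Gauss law constraints \cite{fad}. A global anomaly leaves this algebra intact,
but prevents it from being integrated to a true representation of the group of
gauge transformations. The standard example is Witten's $SU(2)$ theory with one
Weyl doublet \cite{wit}.

Mitra \cite{mit} proposed that global anomalies are avoided if the constraints
are solved first and the reduced system is quantized afterwards. The reduced
system, however, needs a fermionic Hilbert space attached continuously to each
gauge orbit, and the Fock spaces fit together only up to phases \cite{nag,cmm}.
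For Witten's anomaly the obstruction is a cohomology class of order two. One may
still hope to carry out the proposal on fields of bounded energy, if necessary
with some extra states, and one may ask how many are needed. The known
constraints of this type say that the number of states is a multiple of the
order of the anomaly \cite{cft,at}. Here that shows only that the number is
even. Antieau and Williams \cite{aw} showed that for abstract classes of finite
order the number can be much larger, and bounded it in terms of the dimension
of the parameter space. The space of gauge orbits is infinite dimensional, and
we know of no earlier determination of the number in that case.

We shall find its rate of growth with the energy. After setting up the reduced
quantization, we treat local anomalies, for which the answer is short and
known. We then state and prove the result for global anomalies, and end with
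its relation to gauge-fixed functional integrals.

Let space be a closed connected Riemannian spin three-manifold $\Sigma$, let the
gauge group $G$ be compact and simply connected, and let the Weyl fermions
belong to a representation $\rho$. Potentials $A$ are of Sobolev class
$W^{1,2}$. Gauge transformations are of class $W^{2,2}$ and equal to $1$ at a
base point. They act freely, and the orbit space $X$ is a smooth Hilbert
manifold. It is the reduced configuration space.

Let $D_A$ be the one-particle Weyl Hamiltonian. On the open subset of $X$ where
$\lambda$ is not an eigenvalue of $D_A$, the Dirac sea can be filled up to
$\lambda$. This gives a bundle ${\cal H}_\lambda$ of Fock spaces. Where two such
bundles are defined, with $\lambda<\lambda'$, one has
${\cal H}_\lambda\cong{\cal H}_{\lambda'}\otimes\Lambda_{\lambda\lambda'}$, the
line $\Lambda_{\lambda\lambda'}$ being the top exterior power of the span of the
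levels in between. These lines form a gerbe, with a Dixmier--Douady class
$\delta\in H^3(X;\Z)$ \cite{cmm}.

A {\it twisted bundle} of rank $N$ on $Y\subset X$ is a collection of hermitian
bundles $S_\lambda$ of rank $N$, on the parts of $Y$ where the
${\cal H}_\lambda$ are defined, with isomorphisms
\bb S_{\lambda'}\cong S_\lambda\otimes\Lambda_{\lambda\lambda'}\ee
that agree on triple overlaps. The spaces ${\cal H}_\lambda\otimes S_\lambda$
then join into a true Hilbert bundle on $Y$, on which the fermion fields act as
$N$ copies of the Fock representation. Conversely, every such Hilbert bundle
arises in this way, with $S_\lambda$ the space of intertwiners from
${\cal H}_\lambda$ into it. We call the least possible $N$ the {\it multiplicity}
of $Y$. The proposal of \cite{mit} presupposes that it is $1$. Twisted bundles
are defined likewise on any space $P$ mapped into $X$. Their possible ranks depend
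only on the pull-back of $\delta$, again denoted by $\delta$, and are unchanged
by homotopy equivalences.

We shall use the following description of $\delta$. Self-adjoint Fredholm
operators with essential spectrum on both sides of zero form a space homotopy
equivalent to the stable unitary group $U$ \cite{as}. A family over $P$ thus has
an index in $K^1(P)=[P,U]$, and $\delta$ is the pull-back of a generator of
$H^3(U;\Z)=\Z$ \cite{cm}. In particular $\delta$ is additive in the index. If
the index is the suspension of a class $\zeta$ in $K^0$, then $\delta$ is, up to
sign, the suspension of $c_1(\zeta)$.

Consider first a local anomaly. The determinants of a twisted bundle of rank $N$
trivialize the $N$th power of the gerbe, so that $N\delta=0$. For $SU(n)$ with
a nonzero cubic anomaly and $\Sigma=S^3$, the class $\delta$ has a nonzero
integral over a three-sphere in $X$ \cite{cmm}. The energy is bounded on this
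sphere. Hence above a finite energy no finite multiplicity is possible.

For global anomalies we take $G=Sp(n)$, which includes $Sp(1)=SU(2)$. Decompose
$\rho$ into spins $j$ under the standard subgroup $Sp(1)$ and put
$T=\sum\frac23j(j+1)(2j+1)$. Witten's anomaly is present when $T$ is odd. With
$|\xi|^2=-2\,\tr\xi^2$ in the defining representation, the magnetic energy at
unit coupling is
\bb \En(A)=\frac12\int|F|^2,\qquad |F|^2=\sum_{i<j}|F_{ij}|^2.\ee
Let $N_\Sigma(E)$ be the multiplicity of $\{\En<E\}\subset X$. By a {\it box} we
mean a compact convex set $Q\subset\R^3$ with nonempty interior. Regard $\R^3$ as
$S^3$ minus the base point $\infty$, and let $X_E(Q)$ be the set of orbits of
potentials which vanish outside $Q$ and have Euclidean energy below $E$. Let
$N_Q(E)$ be its multiplicity. The metric on $S^3$ does not matter here, since
deforming it does not change $\delta$. Our result is the following.

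\medskip
{\it Let $T$ be odd. There is a number $\sigma_n$, depending only on $n$, with
\bb \frac{2n-1}{(5\pi^3)^{3/4}}\le\sigma_n\le\kappa_n\equiv
\frac{2}{\sqrt3\,\pi}(n+1)^{3/4}(2n^2+n)^{1/4},\label{const}\ee
such that for every box $Q$ of volume $V$
\bb \lim_{E\to\infty}\frac{\log_2N_Q(E)}{V^{1/4}E^{3/4}}=\sigma_n.\label{box}\ee
For every closed $\Sigma$ of volume $V$,
\bb \sigma_n\le\liminf_{E\to\infty}\frac{\log_2N_\Sigma(E)}{V^{1/4}E^{3/4}}
\le\limsup_{E\to\infty}\frac{\log_2N_\Sigma(E)}{V^{1/4}E^{3/4}}\le\kappa_n.
\label{closed}\ee
In a box, and on $S^3$, the multiplicity is $1$ for all sufficiently small $E$.}
\medskip

The upper bounds will come from showing that the fields of energy below $E$ have
the topology of a complex of dimension $O(E^{3/4})$. The lower bounds will come
from placing independent copies of one family of fields side by side.

We begin with three facts about a finite connected complex $P$ of dimension $d$
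mapped into $X$. Each irreducible representation of $Sp(n)$ is real or
quaternionic, and spinors in three dimensions are quaternionic. The product of
the two antilinear structures commutes with $D_A$ and with gauge
transformations. The real part of $\rho$ therefore gives quaternionic
self-adjoint operators, classified by a map to $U/Sp$, and the quaternionic part
gives real ones, classified by a map to $U/O$ \cite{as}.

Now $U/Sp\simeq S^1\times SU/Sp$ has $H^3=0$, its second factor being
4-connected. In $U/O\simeq S^1\times SU/SO$ the second factor is simply
connected, has $\pi_2=\Z_2$, and has no rational cohomology in degree three.
Thus $H^3(U/O;\Z)=\Z_2$, generated by the Bockstein $W_3$ of the class $w_2$ of
the tautological oriented bundle. It follows that $2\delta=0$ and that
$\delta=W_3(\eta)$ for some oriented real bundle $\eta$ on $P$. By adding or
splitting off trivial summands, $\eta$ can be given rank $d$. Its local spinor
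bundles form a twisted bundle with class $W_3(\eta)$. The extra states are then
those of $d$ Majorana modes:

\medskip\noindent
(A) {\it $P$ carries a twisted bundle of rank $2^{\lfloor d/2\rfloor}$.}
\medskip

Following \cite{aw}, let $\iota(P)$ be the greatest common divisor of the ranks
of all twisted bundles on $P$. By (A) it is a power of two. If $r$ is a positive
multiple of $\iota(P)$, there are twisted bundles $S'$ and $S$ whose ranks differ
by $r$, with $S$ the larger. The isometric embeddings $S'\to S$ form an ordinary
fibre bundle, whose fibre is a $2r$-connected Stiefel manifold. It has a section
if $d\le2r$, and the orthogonal complement of the image is a twisted bundle. Hence

\medskip\noindent
(B) {\it $P$ carries a twisted bundle of every positive rank $r\ge d/2$ which is
divisible by $\iota(P)$.}
\medskip

Next let $P'$ be another such complex, with class $\delta'$, and give
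$P\times P'$ the class $\delta+\delta'$. Choose twisted bundles on $P$ and $P'$,
and let ${\cal B}$ and ${\cal B}'$ be the $C^*$-algebras of their endomorphisms.
Twisted bundles on $P$ correspond to finitely generated projective
${\cal B}$-modules, so the rank maps $K_0({\cal B})$ onto $\iota(P)\Z$. The
algebra for the product is ${\cal B}\otimes{\cal B}'$. These algebras are
separable and of type I, so the K\"unneth sequence
\bb 0\to K_*({\cal B})\otimes K_*({\cal B}')\to K_*({\cal B}\otimes{\cal B}')
\to{\rm Tor}(K_*({\cal B}),K_*({\cal B}'))\to0\ee
is exact and splits \cite{sch}. The rank vanishes on the Tor summand, which is a
torsion group. It vanishes on $K_1\otimes K_1$, as one sees by restricting to a
point, and it is multiplicative on $K_0\otimes K_0$. Therefore

\medskip\noindent
(C) {\it $\iota(P\times P')=\iota(P)\,\iota(P')$.}
\medskip

To apply these facts we use Morse theory for $\En$. Give the potentials the
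invariant metric $\|a\|_A^2=\|\nabla_Aa\|_2^2+\|a\|_2^2$, and $X$ the quotient
metric. The Kato and Sobolev inequalities give $\|a\|_6\le C\|a\|_A$ with $C$
independent of $A$. A path of finite length thus stays bounded in $L^6$, and on
such a set the norms $\|\cdot\|_A$ are uniformly equivalent to that of $W^{1,2}$.
So $X$ is complete.

The Palais--Smale condition is known to hold in three dimensions \cite{rad}, for
the following reason. Suppose that $\En(A_k)$ is bounded and $d\En(A_k)\to0$. By
Uhlenbeck's compactness theorem and the local slice theorem \cite{uhl}, a
subsequence can be gauge transformed to $A+a_k$, where $d_A^*a_k=0$ and
$a_k\to0$ weakly in $W^{1,2}$ and strongly in $L^4$. Then
$d\En(A+a_k)a_k=\|d_Aa_k\|_2^2+o(1)$, so that $a_k\to0$ in $W^{1,2}$. The
transformations used differ from based ones by constants in $G$, and these
converge along a further subsequence.

A critical point is smooth in a suitable gauge \cite{uhl}. The Hessian there
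vanishes along gauge directions, and on $\ker d_A^*$ it is the quadratic form of
\cite{bl}
\bb \nabla_A^*\nabla_A+{\rm Ric}+2{\cal F},\qquad
({\cal F}a)_j=\sum_i[F_{ij},a_i].\label{hess}\ee
Let $m$ be the number of nonpositive eigenvalues of (\ref{hess}) on all
one-forms. The Hessian on $X$ is Fredholm, and its index and nullity add up to at
most $m+\dim G$, the last term allowing for transformations which are not based.

We bound $m$ by the Birman--Schwinger method. (In four dimensions, Yang--Mills
indices were bounded by related means in \cite{gks}.) For $\mu>0$ put
\bb R=(\nabla_A^*\nabla_A+\mu)^{-1},\qquad W=\mu-{\rm Ric}-2{\cal F}.\ee
The self-adjoint operator $R^{1/2}WR^{1/2}$ has $m$ eigenvalues not less than
$1$. By the Schwarz inequality for the trace,
\bb m\le\Tr(RWRW)\le\Tr(WR^2W)\le\sup_x\|R^2(x,x)\|\int\tr W^2.\label{bs}\ee
The heat kernel of $\nabla_A^*\nabla_A$ is dominated in norm by the scalar heat
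kernel $p_t$ \cite{hsu}. As $\mu\to\infty$ we therefore have, uniformly in $x$
and $A$,
\bb \|R^2(x,x)\|\le\int_0^\infty te^{-\mu t}p_t(x,x)\,dt
=\frac{1+o(1)}{8\pi\sqrt\mu}.\ee
For $Sp(n)$ one has $-\tr({\rm ad}\,\xi)^2=(n+1)|\xi|^2$, so that
$\tr{\cal F}^2=2(n+1)|F|^2$. The cross terms in $\tr W^2$ vanish because
${\rm ad}\,F_{ij}$ is traceless. Hence
\bb \int\tr W^2=16(n+1)\En(A)+(3+o(1))\mu^2V\dim G.\ee
For critical points with $\En\le b$, choose $\mu^2=16(n+1)b/(9V\dim G)$. Since
$\dim G=2n^2+n$, inequality (\ref{bs}) becomes
\bb m+\dim G\le d(b)\equiv(2\kappa_n+o(1))V^{1/4}b^{3/4},\label{dim}\ee
where the error term depends only on $b$, $\Sigma$ and $n$.

Because the Hessians are Fredholm, the critical values of $\En$ near any critical
point are those of a smooth function of finitely many variables. By Sard's
theorem and the Palais--Smale condition, regular values are dense. Let $b$ be
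one. The critical points below $b$ form a compact set. By the theorem of Marino
and Prodi \cite{mp}, an arbitrarily $C^2$-small change of $\En$, supported
arbitrarily near this set, makes them nondegenerate and preserves the
Palais--Smale condition. The set $\{\En\le b\}$ is not altered. The sum of index
and nullity is upper semicontinuous, so the new critical points have index at
most $d(b)$. Morse theory \cite{pal} assigns to each a cell whose dimension is its
index. Thus

\medskip\noindent
(D) {\it for a dense set of $b>0$, the set $\{\En\le b\}\subset X$ is homotopy
equivalent to a finite complex of dimension at most $d(b)$.}
\medskip

Taking $b$ between $E$ and $E+1$ and applying (A) to each component, we obtain
the upper bound in (\ref{closed}). We also see that $N_Q(E)$ is finite, since
$S^3$ can be given a metric which is Euclidean on $Q$.

The assertion about small $E$ follows as well. A sequence with $\En\to0$ is a
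Palais--Smale sequence, and on $S^3$ the flat potentials form a single point of
$X$. For small $E$ the set $\{\En<E\}$ therefore lies in a contractible
neighbourhood of this point, where $\delta=0$.

We turn to the lower bounds. A {\it family in $Q$} consists of a finite connected
complex $P$ and, on each set of an open cover of $P$, a continuous family of
smooth potentials vanishing outside $Q$. On overlaps these are to be related by
continuous families of smooth gauge transformations equal to $1$ outside $Q$.
Such a family defines a $G$-bundle on $P\times\R^3$, trivialized outside
$P\times Q$. The associated $\rho$-bundle minus the trivial bundle is a compactly
supported class in $K^0(P\times\R^3)$. By the index theorem for families
\cite{aps}, the index is its image under the Bott isomorphism with $K^1(P)$. The
index is therefore the same in whichever closed manifold $Q$ is embedded.

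The dependence on $\rho$ is simple. Since $H^3(P;\Z)$ injects into the cohomology
of the three-skeleton, we may suppose for this purpose that $\dim P\le3$. The
bundle then lives on the six-dimensional suspension $S^3\wedge P_+$. As
$Sp(n)/Sp(1)$ is 6-connected, its structure group reduces to $Sp(1)$. The
representation ring of $Sp(1)$ is $\Z[y]$, with $y$ the doublet minus $2$.
Expanding characters at the identity gives $\rho-\dim\rho=Ty+O(y^2)$. Products
vanish in the reduced $K$-theory of a suspension, so
\bb \delta_\rho=T\,\delta_{\rm defining}.\ee
As $2\delta=0$, the class vanishes for even $T$, and is the same for all odd $T$.
In what follows we may take $\rho$ to be the defining representation.

Let $s(Q,E)$ be the largest value of $\log_2\iota(P)$ among families in $Q$ whose
energy is everywhere below $E$. Every twisted bundle on $X_E(Q)$ pulls back to
each of these families. Consequently
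\bb 2^{s(Q,E)}\ \hbox{ divides the rank of every twisted bundle on }X_E(Q),
\label{div}\ee
and in particular $s$ is finite. Families in boxes with disjoint interiors can be
combined into a family over the product of their parameter spaces, by adding the
potentials and multiplying the gauge transformations. The energies add, and so do
the indices. By (C), if the boxes $Q_i\subset Q$ have disjoint interiors and
$\sum E_i\le E$, then
\bb s(Q,E)\ge\sum_is(Q_i,E_i).\label{sup}\ee

To show that $s$ is not zero, we take the usual path between neighbouring vacua
over the sphaleron barrier \cite{man}, and rotate it in colour space. The link
between such rotations and the $SU(2)$ anomaly is familiar \cite{fr}. Let
$g=\exp(if(r)\hat x\cdot\vec\tau)$ be an $Sp(1)$ gauge transformation, where
$\vec\tau$ are the Pauli matrices and $f$ falls from $\pi$ at $r=0$ to $0$ at
$r=1/2$, vanishing thereafter. For a unit vector $v\in\mathbb{H}^n$ put
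\bb g_v=1+v(g-1)v^\dagger,\qquad A_{t,v}=t\,g_v^{-1}dg_v,\qquad0\le t\le1.\ee
These depend only on $\pm v\in\R P^{4n-1}$. The potential vanishes at $t=0$, and
its transform by $g_v^{-1}$ vanishes at $t=1$. We thus have a family in the unit
cube, parametrized by the suspension $P$ of $\R P^{4n-1}$, with transition
function $g_v$.

Let $\ell$ be the tautological real line bundle on $\R P^{4n-1}$. The
transformation $g_v$ acts as $g$ on the subbundle
$v\mathbb{H}\cong\ell\otimes\mathbb{H}$, and trivially on its complement. Since
$g$ has degree $\pm1$, it represents a Bott generator. The index is therefore
$\pm$ the suspension of $\ell_{\mathbb C}=\ell\otimes\mathbb{C}$, and $\delta$ is
the suspension of $c_1(\ell_{\mathbb C})$. A twisted bundle of rank $N$ on $P$ is
trivial on each of the two cones, and so gives an isomorphism
$\mathbb{C}^N\cong\mathbb{C}^N\otimes\ell_{\mathbb C}$ on the equator. But
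$\ell_{\mathbb C}-1$ has order $2^{2n-1}$ in $K^0(\R P^{4n-1})$ \cite{ada}. Hence
$2^{2n-1}$ divides $\iota(P)$.

The field strength is $(t^2-t)\,g_v^{-1}dg_v\wedge g_v^{-1}dg_v$, which gives
\bb \En(A_{t,v})=32\pi\,t^2(1-t)^2\int_0^{1/2}
\Big(2f'^2\sin^2f+\frac{\sin^4f}{r^2}\Big)dr.\ee
Take $f=\pi(1-2r)$. The first term integrates to $2\pi^2$. The second gives less
than $2\pi\int_0^\infty x^{-2}\sin^4x\,dx=\pi^2/2$. Since $t^2(1-t)^2\le1/16$,
the energy is less than $5\pi^3$, and remains so when the corner of $f$ at
$r=1/2$ is smoothed. Writing $\phi(E)$ for $s$ in the unit cube, we have
\bb \phi(5\pi^3)\ge2n-1.\label{seed}\ee

The limit can now be obtained from superadditivity, as in the Weyl law for the
volume spectrum \cite{lmn}. A dilation by $L$ divides the energy by $L$, so for a
cube of side $L$ one has $s=\phi(LE)$. Dividing the unit cube into $k^3$ equal
cubes and using (\ref{sup}) gives
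\bb \phi(k^4E_0)\ge k^3\phi(E_0).\ee
As $\phi$ is nondecreasing, the choice $k=\lfloor(E/E_0)^{1/4}\rfloor$ shows that
$\liminf\phi(E)/E^{3/4}\ge\phi(E_0)/E_0^{3/4}$ for every $E_0$. Therefore
\bb \sigma_n\equiv\sup_E\frac{\phi(E)}{E^{3/4}}
=\lim_{E\to\infty}\frac{\phi(E)}{E^{3/4}}.\ee
The lower bound in (\ref{const}) is (\ref{seed}). For the upper bound, place the
unit cube in a flat torus of volume arbitrarily close to $1$, and use the upper
bound in (\ref{closed}).

It is convenient to restate this in terms of the energy density $\epsilon$: a cube
of volume $V$ has $s\sim\sigma_nV\epsilon^{3/4}$ at energy $\epsilon V$. Let $Q$
be any box of volume $V$. Filling nearly all of it with finitely many cubes, and
giving each the same energy density, we find from (\ref{sup}) that
$\liminf s(Q,\epsilon V)/\epsilon^{3/4}\ge\sigma_nV$. For the opposite bound, put
$Q$ in a cube of volume $V_1$, and place cubes of total volume $V_2$ in the
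remaining space. Applied to the large cube, (\ref{sup}) gives
\bb \limsup_{\epsilon\to\infty}\frac{s(Q,\epsilon V)}{\epsilon^{3/4}}
\le\sigma_n(V_1-V_2),\ee
and $V_1-V_2$ can be brought arbitrarily close to $V$. Thus

\medskip\noindent
(E) {\it $s(Q,E)\sim\sigma_nV^{1/4}E^{3/4}$ for every box $Q$.}
\medskip

The same packing proves the lower bound in (\ref{closed}). For any $\theta>0$,
finitely many cubes of total volume at least $V-\theta$ can be embedded
disjointly in $\Sigma$, away from the base point, by smooth orientation
preserving maps which distort lengths by a factor of at most $1+\theta$. Energies
grow by a factor of at most $(1+\theta)^7$, and indices are unchanged. One applies
(C) and lets $\theta\to0$.

By (\ref{div}) and (E), half of (\ref{box}) is proved. It remains to construct a
single twisted bundle on the whole of $X_E(Q)$ whose rank is nearly as small as
$2^s$. For this we compare $Q$ with a sphere. Put the origin in the interior of
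$Q$, and let $B$ be a box with smooth boundary which contains $Q$ in its interior.
Let $h$ be the function, positively homogeneous of degree one, which equals $1$ on
$\partial B$. Choose a smooth nonincreasing function $\chi(h)$ which is $1$ near
$Q$, positive for $h<1$, equal to $e^{-1/(1-h)}$ just below $h=1$, and zero for
$h\ge1$. Then
\bb \psi(x)=x/\chi(h(x))\ee
is a map $S^3\to S^3$ of degree one. It is the identity near $Q$, takes the
interior of $B$ diffeomorphically onto $\R^3$, and sends everything else to
$\infty$.

Fix a metric $\gamma_0$ on $S^3$ which is Euclidean near $Q$. The Euclidean energy
density of $\psi^*A$, as a three-form, is at most
$w=\|\wedge^2d\psi\|^2/|\det d\psi|$ times the pull-back of the $\gamma_0$ energy
density of $A$. Near $Q$, $w=1$. To examine $w$ near $\partial B$, use the
inverted coordinate $z=\psi/|\psi|^2=\chi x/|x|^2$, which also shows that $\psi$
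is smooth. If $M$ is the derivative of the inversion $x\mapsto x/|x|^2$, then
\bb dz=\chi M+\chi'\,\frac{x}{|x|^2}\otimes dh,\qquad
\det dz=\chi^2(\chi+h|\chi'|)\det M.\ee
The second term of $dz$ has rank one, and $\chi\le|\chi'|$ near $\partial B$. So
$\|\wedge^2dz\|=O(\chi|\chi'|)$ and $w=O(|\chi'|)$. Thus $w$ is bounded, and there
is a smooth positive function $u$ on $S^3$ with $u=1$ on $Q$ and $u\circ\psi\ge w$
inside $B$. In the metric $\gamma=u^{-2}\gamma_0$ the energy density is $u$ times
that in $\gamma_0$. This metric is Euclidean on $Q$, and
\bb \En_{\rm Euclidean}(\psi^*A)\le\En_\gamma(A)\quad\hbox{for all smooth }A.
\label{pull}\ee

By (D), for some $b$ between $E$ and $E+1$ the set $\{\En_\gamma\le b\}$, which
contains $X_E(Q)$, is homotopy equivalent to a finite complex of dimension
$d=O(E^{3/4})$. Let $P$ be a component of this complex. The map $P\to X$ can be
deformed to one given by smooth potentials and smooth transition functions, with
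$\En_\gamma<E+1$. Indeed, the smooth gauge transformations have the same weak
homotopy type as the Sobolev ones, so the transition functions can be taken
smooth, and smooth approximations to the potentials can then be patched with a
partition of unity on $P$.

Pulling back by $\psi$ gives a family in $B$, of energy below $E+1$ by
(\ref{pull}). It has the same index, because $\psi$ is homotopic to the identity
with $\infty$ fixed. Hence $\iota(P)$ divides $2^{s(B,E+1)}$. Apply (B) on every
component, with the least positive multiple of this number that is at least $d/2$.
The result is
\bb 2^{s(Q,E)}\le N_Q(E)\le2^{s(B,E+1)}+d/2.\ee
The last term is negligible, and the volume of $B$ can be taken arbitrarily close
to that of $Q$. With (E), this proves (\ref{box}) and completes the proof.

The divisibility (\ref{div}) applies to interacting systems too. Suppose that the
state spaces of some system form a Hilbert bundle twisted by $\delta$ over
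$X_E(Q)$, and that its Hamiltonian is bounded below, has discrete spectrum and
varies continuously in the norm resolvent sense. If its $r$th and $(r+1)$th levels
never meet, the lowest $r$ states form a twisted bundle of rank $r$. So {\it for
every $r$ not divisible by $2^{s(Q,E)}$, these two levels coincide at some gauge
field in $X_E(Q)$.}

We come now to functional integrals. It was argued in \cite{mit} that two
gauge-fixed integrals differ by an overall phase, because the transformation
connecting the gauges stays in one homotopy class. This requires the
transformation to be continuous throughout, whereas Singer's theorem \cite{sin}
forces one to use piecewise gauges. If the gauge slice over part of the orbit space
is replaced by its image under a large gauge transformation, one obtains another
piecewise gauge. In it the fermion determinant has changed sign on that part
alone, and such a sign is not a common factor in an expectation value. The
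Hamiltonian counterpart of a piecewise gauge is the collection of bundles
${\cal H}_\lambda$ before they are joined. Equation (\ref{box}) gives the cost of
joining them.

The scope of the result should be noted. It concerns the bundle whose sections
would be the wave functionals. We have not constructed a measure or a Hamiltonian
for the gauge field, and the extra states are not claimed to be local. Only based
gauge transformations have been divided out. The lower bounds continue to hold if
constant transformations are included, but we have not made the construction of
the extra states covariant under them. We have not found the exact value of
$\sigma_n$, nor shown that the limit in (\ref{closed}) exists.

In summary, reduction before quantization gives a single Fock space over each orbit
as long as the fields are weak, and in a cube of side $L$ it must fail once $E$
reaches $5\pi^3/L$. With a local anomaly, no finite number of extra states can
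repair the failure at high energy. With Witten's anomaly a finite number suffices
at each energy, but none suffices at all energies: the entropy that must be added
follows the Stefan--Boltzmann law (\ref{box}).

\end{document}
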